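\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Hybrid percolation transitions from a local rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hybrid percolation transition combines a jump of the order parameter with critical behavior at the same point. In networks that grow by cluster merging, such transitions have been attributed to rules that use global information, and their exponents have been obtained from simulations and assumed scaling forms. Here we show that three randomly chosen nodes per step are enough. We introduce a rule with one parameter $\alpha$ and prove that, for $0<\alpha<1$, the giant cluster appears with a jump $0<m_0<1$. For $1/3<\alpha<1$, we derive the exact exponents $\tau=3/2+1/(2\alpha)$, $\sigma=1$, $\beta=\tau-2$, $\gamma=3-\tau$ and $\gamma'=2\tau-3$, together with the scaling function and the amplitudes in terms of $m_0$. Every value $2<\tau<3$ is realized. No scaling hypothesis or numerical input is used.
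\end{abstract}

\section{Introduction}

When edges are placed at random among $N$ nodes, as in the Erd\H{o}s--R\'enyi (ER) model~\cite{er}, the fraction $m(t)$ of nodes in the giant cluster grows continuously from zero at a threshold $t_c$. Explosive percolation~\cite{achlioptas} was an attempt to make this growth discontinuous by choosing between two candidate edges, but its transition turned out to be continuous~\cite{dacosta,riordan}. Riordan and Warnke~\cite{riordan} excluded a jump for every rule that draws a fixed number of random nodes per step and must add an edge whenever those nodes lie in distinct clusters. Their theorem is widely read as saying that a jump in a cluster merging process requires global information; see the review by Lee, Cho and Kahng~\cite{review}.

In a hybrid percolation transition (HPT), the jump is followed by a power law,
\begin{equation}
m(t)=0\quad (t<t_c),\qquad m(t)-m_0\sim (t-t_c)^{\beta}\quad (t\downarrow t_c),
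\label{hpt}
\end{equation}
with $m_0>0$. HPTs are well established in pruning processes such as $k$-core percolation~\cite{kcore}. For cluster merging, the main example in Ref.~\cite{review} is the restricted ER model, which ranks all clusters by size at every step. Panagiotou et al.~\cite{half} proved that the original version of this model has a jump. Cho et al.~\cite{rer} reported a critical cluster size distribution $n_s\sim s^{-\tau}$, with $\tau$ varying continuously in $2<\tau\le 2.5$. From this power law they deduced $\sigma=1$, $\beta=\tau-2$ and $\gamma=3-\tau$. The power law itself was taken from simulations, the equation for $\tau$ required a measured value of $m_0$, and the susceptibility exponent $\gamma'$ below $t_c$ was not determined analytically. Later studies~\cite{burst,unified} extended the scaling picture and applied it to a second global rule, again on the basis of simulations.

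Other routes to a jump are known. The number of candidate edges may grow with $N$~\cite{waagen}. Sublinear aggregation kernels give a jump only at the end of the process, when all nodes join~\cite{kernel}. A two-species model gives a partial jump, but leaves an exponentially decaying size distribution~\cite{twotypes}. More recently, discontinuous and hybrid transitions were obtained from local information by rewiring existing edges~\cite{rewire1,rewire2}.

In this paper, we obtain an HPT from a rule that looks at three random nodes and never removes or rewires an edge. The rule escapes the theorem of Ref.~\cite{riordan} because it may reject the proposed edge. We derive the jump, the power law and the exponents from the rule itself. To our knowledge, this is the first proof of an HPT with continuously varying exponents in a cluster merging process, whether local or global.

\section{Local cluster merging model and its critical behaviors}

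Fix $0<\alpha<1$ and start with $N$ isolated nodes. Trials occur at the times of a Poisson process of rate $N$. In each trial, three nodes $v_1,v_2,v_3$ are drawn independently and uniformly. If $s_i$ denotes the size of the cluster of $v_i$, the edge $v_1v_2$ is added with probability
\begin{equation}
\min\{1,\; s_3^{\alpha}/s_1\}.
\label{rule}
\end{equation}
Otherwise nothing happens. The third node serves only as a yardstick. The rule does not depend on $N$ or on time.

We write $\simeq$ when the ratio of two quantities tends to one, and $\asymp$ when it stays between positive constants. Let $G$ be a standard Gaussian variable, and put $c_\alpha=\mathbb{E}|G|^{2\alpha}=2^\alpha\Gamma(\alpha+\frac12)/\sqrt\pi$. We prove the following four statements.

\medskip\noindent
(i) \emph{Jump.} The number of clusters of size $s$ per node converges in probability to a deterministic function $n_s(t)$ as $N\to\infty$. Put $m=1-\sum_s sn_s$ and $\chi=\sum_s s^2n_s$. There is a threshold $0<t_c<\infty$ such that $m=0$ for $t<t_c$, $m$ is continuous on $[t_c,\infty)$, and
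\begin{equation}
0<m_0\equiv m(t_c)<1 .
\end{equation}
For $t\ne t_c$, the fraction of nodes in the largest cluster converges in probability to $m(t)$.

\medskip\noindent
(ii) \emph{Below the threshold.} As $t\uparrow t_c$,
\begin{equation}
\chi(t)\simeq m_0\left[2\alpha c_\alpha m_0^2\,(t_c-t)\right]^{-1/\alpha}.
\label{chiminus}
\end{equation}

\noindent
(iii) \emph{Cluster size distribution.} For $1/3<\alpha<1$, set
\begin{equation}
\beta=\frac{1-\alpha}{2\alpha},\qquad
A=\frac{m_0}{\sqrt\pi}\exp\left[\frac{\Gamma'(\alpha+\frac12)}{2\Gamma(\alpha+\frac12)}-\frac1{2\alpha}\right].
\label{amp}
\end{equation}
Fix $0<y_1<y_2$ and $\theta\ge0$, and let $t=t_c+\theta/x$. As $x\to\infty$,
\begin{equation}
\sum_{y_1x<s\le y_2x}n_s(t)\simeq\int_{y_1x}^{y_2x}A\,s^{-2-\beta}\,e^{-m_0^2(t-t_c)s}\,ds .
\label{ns}
\end{equation}
Moreover, $\sum_{s>x}sn_s(t_c)\simeq (A/\beta)x^{-\beta}$.

\medskip\noindent
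(iv) \emph{Above the threshold.} For $1/3<\alpha<1$, as $t\downarrow t_c$,
\begin{align}
m(t)-m_0&\simeq \beta^{-1}A\,\Gamma(1-\beta)\left[m_0^2(t-t_c)\right]^{\beta},\label{mplus}\\
\chi(t)&\simeq A\,\Gamma(1-\beta)\left[m_0^2(t-t_c)\right]^{\beta-1}.\label{chiplus}
\end{align}
For $0<\alpha\le1/3$, one has $m(t)-m_0=(t-t_c)^{1+o(1)}$.

\medskip
In the usual notation, the cutoff size scales as $(t-t_c)^{-1/\sigma}$, and $\chi$ diverges with exponent $\gamma$ above $t_c$ and $\gamma'$ below it. Thus, for $1/3<\alpha<1$,
\begin{equation}
\tau=\frac32+\frac1{2\alpha},\quad \sigma=1,\quad \beta=\frac{1-\alpha}{2\alpha},\quad
\gamma=\frac{3\alpha-1}{2\alpha},\quad \gamma'=\frac1\alpha .
\label{exponents}
\end{equation}
A trial in which $v_1$ is isolated always succeeds, so the limiting acceptance probability lies between $n_1(t)\ge e^{-2t}$ and $1$. The jump and the exponents are therefore unchanged if the number of edges per node is used as the control parameter.

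The following picture may guide the reader, although the proof does not rely on it. Let $\delta=t_c-t$, and let $S$ be the typical size of the large clusters. All clusters much larger than $S^\alpha$ send out edges at the same rate, of order $S^\alpha$, so that $S\sim\delta^{-1/\alpha}$. They form a powder keg in the sense of Ref.~\cite{keg}, and they merge as in the additive coalescent~\cite{aldous}. That process leaves a fraction of order $(s/S)^{1/2}$ of the nodes at sizes of order $s\ll S$. Clusters of size $s$ stop evolving when $\delta\sim1/s$, that is, when $S\sim s^{1/\alpha}$. The fraction left behind is then $s^{-\beta}$.

\section{Rate equation}

Let $p_s=sn_s$ and $\av{g}=\sum_s g(s)p_s$, where sums always run over finite sizes. A cluster of size $s$ sends an edge to a uniformly chosen node at the rate
\begin{equation}
f(s)=ms+\sum_jp_j\min\{s,j^\alpha\}=s-\sum_jp_j\,(s-j^\alpha)_+ .
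\label{f}
\end{equation}
As a function of real $s\ge0$, $f$ is concave and nondecreasing, with $f(1)=1$ and $ms\le f(s)\le s$. Put $\nu_s=f(s)n_s\le p_s$ and $\lambda=\sum_s\nu_s\le1$. The rate equation is
\begin{equation}
\dot n_s=\sum_{i+j=s}\nu_ip_j-[f(s)+\lambda s]\,n_s,\qquad n_1(0)=1,\quad n_s(0)=0\ \ (s\ge2).
\label{rate}
\end{equation}
By a solution we mean continuous functions $n_s\ge0$ on $[0,\infty)$, with $\sum_sp_s\le1$, that satisfy the integrated form of (\ref{rate}). For now we consider an arbitrary solution. In Section~\ref{limit}, we show that exactly one exists and that it is the limit of the model. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend on $\alpha$, and on other parameters only if a subscript says so.

For every finitely supported $g$, Eq.~(\ref{rate}) gives
\begin{equation}
\frac{d}{dt}\sum_sg(s)n_s=\sum_{i,j}\nu_ip_j\,[g(i+j)-g(i)-g(j)]-m\sum_i\nu_ig(i).
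\label{weak}
\end{equation}
Since the loss rate in (\ref{rate}) is at most $2s$, we also have
\begin{equation}
p_s(t')\ge e^{-2s(t'-t)}p_s(t)\qquad (t'\ge t).
\label{survive}
\end{equation}
Define $\mu_x=1-\sum_{s\le x}p_s$, $\chi_x=\sum_{s\le x}sp_s$ and $\rho=\av{f}\le\chi$. Taking $g(s)=s\mathbf 1_{s\le x}$ in (\ref{weak}), we find
\begin{equation}
0\le\dot\mu_x-m\sum_{s\le x}f(s)p_s\le\sum_{i+j>x}(i+j)p_ip_j .
\label{mu}
\end{equation}
Hence $\mu_x$ and $m=\lim_{x\to\infty}\mu_x$ are nondecreasing in time. On any closed interval over which $\chi$ is integrable, dominated convergence shows that $m$ is absolutely continuous, with
\begin{equation}
\dot m=m\rho .
\label{mdot}
\end{equation}
The choice $g(s)=s^2\mathbf 1_{s\le x}$ gives
\begin{equation}
\dot\chi_x\le2\chi_x^2 .
\label{riccati}
\end{equation}
Similarly, the logarithmic derivative of $\sum_{s\le x}s^kn_s$ is at most $C_k\chi_x$.

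Let $t_c$ be the supremum of the times $t$ for which $\chi$ is bounded on $[0,t]$. By (\ref{riccati}), $t_c\ge1/2$, and if $t_c$ is finite then $\chi\to\infty$ as $t\uparrow t_c$. For $t<t_c$, we have $m=0$ by (\ref{mdot}), and all moments are locally bounded. Thus (\ref{weak}) extends to functions of polynomial growth. In this range of times, put $a=\av{s^\alpha}$, so that $f\le a$. The choices $g=s^2,s^3,s^4$ yield
\begin{equation}
\dot\chi=2\rho\chi,\qquad
\frac{d\av{s^2}}{dt}\le3\rho\av{s^2}+3a\chi^2,\qquad
\frac{d\av{s^3}}{dt}\le4\rho\av{s^3}+10a\chi\av{s^2}.
\label{moments}
\end{equation}
Finally, for $t<t_c$, $x>0$ and $k\ge1$,
\begin{equation}
a-f(x)=\av{(s^\alpha-x)_+}\le x^{1-k/\alpha}\av{s^k}.
\label{deficit}
\end{equation}

\section{Discontinuous percolation transition}

\subsection{Generating function}

For $t<t_c$, we use the method of characteristics, which is standard for the additive kernel~\cite{menon}. With primes denoting derivatives in $z>0$, define
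\begin{equation}
\psi(z,t)=\sum_sn_s(e^{-zs}-1+zs),\quad U=\psi'=\av{1-e^{-zs}},\quad V=\psi''=\av{se^{-zs}} .
\end{equation}
Note that $zV\le U\le1$. Equation (\ref{weak}) becomes $\partial_t\psi=\phi\,\psi'$, where
\begin{equation}
\phi=\sum_s\nu_s(1-e^{-zs})=\rho z-a\psi+\Delta,\qquad
\Delta=\sum_s[a-f(s)]\,n_s(e^{-zs}-1+zs).
\end{equation}
The term $\Delta$ measures the deviation from the additive kernel. With $W=\av{s[a-f(s)]}$, it satisfies
\begin{equation}
0\le\Delta''\le W,\qquad 0\le\Delta'\le zW,\qquad 0\le\Delta\le z^2W/2 .
\label{Delta}
\end{equation}

Because $\phi(0,t)=0$ and $0\le\phi'\le\rho$, each point $(z,t)$ lies on a unique characteristic $\dot z=-\phi$, which starts from some $Z\ge z$ at time zero. Along it, $\psi=e^{-Z}-1+Z$ is constant. The initial values of $U$ and $V$ are $U_0=1-e^{-Z}=Z-\psi$ and $1-U_0$. From $\psi=-U_0-\ln(1-U_0)$, we obtain
\begin{equation}
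U_0\le\sqrt{2\psi},\qquad U_0\simeq\sqrt{2\psi}\quad(\psi\to0).
\label{U0}
\end{equation}

Let $\Lambda=\sqrt\chi$, so that $\dot\Lambda=\rho\Lambda$. Along a characteristic, $\dot U=\phi'U$ and $\dot V=\phi''U+2\phi'V$. Therefore
\begin{align}
\frac{d}{dt}(\Lambda z)&=\Lambda(a\psi-\Delta), &
\frac{d}{dt}\frac{\Lambda}{U}&=\Lambda\Big(a-\frac{\Delta'}{U}\Big),\label{char1}\\
\frac{d}{dt}\frac{V}{U^2}&=\frac{\phi''}{U}\le0, &
\frac{d}{dt}\frac{\Lambda V}{U^3}&=\frac{\Lambda}{U^2}\Big(\Delta''-\frac{V\Delta'}{U}\Big).\label{char2}
\end{align}
We introduce
\begin{equation}
B=\frac1\Lambda\Big(1+\int_0^ta\Lambda\,dt'\Big),\qquad S=B\chi .
\label{B}
\end{equation}
Since $a\ge\rho$, we have $B\ge1$. Also, $B(0)=S(0)=1$, $\dot B=a-\rho B$ and $\dot S/S=\rho+a/B$. The first equation in (\ref{char1}) integrates to
\begin{equation}
\Lambda z=U_0+\Lambda B\psi-\int_0^t\Lambda\Delta\,dt',\qquad\text{so that}\qquad
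z\le\sqrt{2\psi/\chi}+B\psi .
\label{zint}
\end{equation}
For $q=B\psi/z$, the inequality reads $1\le\sqrt{2q/(Sz)}+q$. Considering the cases $q\le1$ and $q>1$ separately, we obtain
\begin{equation}
\frac{\psi}{z}\ge\frac1B\Big(1-\sqrt{\frac{2}{Sz}}\Big).
\label{psilow}
\end{equation}

\subsection{Jump of the order parameter}

The main step is to show that $B$ stays bounded. We take $z=2/x$ in (\ref{psilow}) and use $(e^{-y}-1+y)/y\le\min\{1,y/2\}$. This gives
\begin{equation}
\av{\min\{1,s/x\}}\ge B^{-1}\big(1-\sqrt{x/S}\big).
\label{mass}
\end{equation}
By concavity and monotonicity, $f(s)\ge f(x)\min\{1,s/x\}$, and the same holds for the function $s^\alpha$. Hence
\begin{equation}
\rho B\ge f(x)\big(1-\sqrt{x/S}\big),\qquad a\ge\frac{S^\alpha}{8B},
\label{alow}
\end{equation}
where $x=S/4$ was used for the second bound. Equation (\ref{deficit}) with $k=1$ now gives $1-f(x)/a\le8S^{1-\alpha}x^{1-1/\alpha}$. We choose $x=S^{(1+\alpha)/2}$ and put $\eta=(1-\alpha)^2/4$. Then
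\begin{equation}
\frac{\dot B}{a}=1-\frac{\rho B}{a}\le8S^{-(1-\alpha)^2/(2\alpha)}+S^{-(1-\alpha)/4}\le9S^{-\eta}.
\label{Bdot}
\end{equation}
Because $a/B\le\dot S/S$, it follows that $\dot B/B\le9S^{-1-\eta}\dot S$. Integration gives
\begin{equation}
1\le B\le e^{9/\eta}\qquad(t<t_c).
\label{Bbound}
\end{equation}

Thus $S\asymp\chi$, and $a\asymp\chi^\alpha$ by (\ref{alow}) and Jensen's inequality. We also have $\rho\asymp a$. This follows from (\ref{Bdot}) for large $S$, and from $\rho\ge1$ for bounded $S$. Consequently $\dot\chi\asymp\chi^{1+\alpha}$, so $t_c$ is finite. With $\delta=t_c-t$,
\begin{equation}
\Lambda\asymp\delta^{-1/(2\alpha)},\qquad a\asymp\rho\asymp\delta^{-1}.
\label{orders}
\end{equation}
By (\ref{moments}), the ratios $Q_k=\av{s^k}/\chi^k$ obey $\dot Q_2\le3a-\rho Q_2$ and $\dot Q_3\le10aQ_2-2\rho Q_3$. Both are therefore bounded. Equation (\ref{deficit}) with $k=3$ gives $1-f(s)/a\le C(\delta s)^{1-3/\alpha}$. As $3/\alpha-1>2$,
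\begin{equation}
\frac{f(s)}{a}\le C\delta s,\qquad 0\le1-\frac{f(s)}{a}\le C\min\{1,(\delta s)^{-2}\}.
\label{fbounds}
\end{equation}

Let $m_0=m(t_c)$. We claim that for every fixed $K>0$,
\begin{equation}
\mu_{K/\delta}(t)\to m_0\qquad(t\uparrow t_c).
\label{gap}
\end{equation}
The upper bound follows from $\mu_{K/\delta}(t)\le\mu_{K/\delta}(t_c)$. For the lower bound, we borrow the survival argument of Ref.~\cite{riordan}. For fixed $x<K/\delta$, Eq.~(\ref{survive}) gives
\[
\mu_x(t)-\mu_{K/\delta}(t)\le e^{2K}[\mu_x(t_c)-m_0].
\]
Letting $t\uparrow t_c$ and then $x\to\infty$ proves (\ref{gap}).

In words, a fraction $m_0$ of the nodes lie in clusters with $s\gg1/\delta$, and the rest lie in clusters with $s\ll1/\delta$. Together with (\ref{fbounds}), this shows that $\rho/a\to m_0$. Since $\rho\asymp a$, we conclude that $m_0>0$. L'H\^opital's rule in (\ref{B}) then gives the second of the two limits
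\begin{equation}
\rho/a\to m_0,\qquad B\to1/m_0\qquad(t\uparrow t_c).
\label{Blimit}
\end{equation}
From (\ref{Bbound}) and (\ref{survive}), we obtain $e^{-36/(1-\alpha)^2}\le m_0\le1-e^{-2t_c}$.

For $t\ge t_c$, we have $m\ge m_0$ and $f(s)\ge m_0s$, so (\ref{mu}) gives $\dot\mu_x\ge m_0^2\chi_x$. Hence
\begin{equation}
\int_{t_c}^\infty\chi\,dt\le m_0^{-2}.
\label{chiint}
\end{equation}
In particular, $m$ is continuous on $[t_c,\infty)$ and satisfies (\ref{mdot}) there.

\subsection{Thermodynamic limit}\label{limit}

We first prove uniqueness, using a cancellation of the kind employed by Norris~\cite{norris}. Let $n$ and $\tilde n$ be two solutions, and put $d_s=|n_s-\tilde n_s|$ and $D=\sum_ssd_s$. From (\ref{f}),
\[
|f(s)-\tilde f(s)|\le sD,\qquad |\nu_s-\tilde\nu_s|\le f(s)d_s+D\tilde p_s,\qquad|\lambda-\tilde\lambda|\le2D .
\]
Subtracting the two rate equations, we find
\begin{align}
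\dot D&\le\sum_{i,j}(i+j)\big\{[f(i)d_i+D\tilde p_i]\,\tilde p_j+\nu_i\,jd_j\big\}
-\sum_ss[f(s)+\lambda s]d_s+3D\tilde\chi\nonumber\\
&\le(\chi+6\tilde\chi)D .
\end{align}
Here the loss term cancels the contributions of $if(i)d_i\tilde p_j$ and $\nu_ij^2d_j$. Every sum is at most $C(\chi+\tilde\chi)$, so the calculation is valid, in integrated form, wherever $\chi+\tilde\chi$ is integrable. By Gronwall's inequality, the solutions agree below the smaller of their thresholds. Their thresholds are therefore equal, and the solutions agree at $t_c$ by continuity. Equation (\ref{chiint}) lets us apply Gronwall's inequality again from $t_c$, so they agree at all times.

Next we pass from uniqueness to convergence, in the spirit of Ref.~\cite{rwconv}. A superscript $N$ refers to the finite system. A trial changes $n_s^N$ by at most $2/N$. Hence, on $[0,T]$, the increment of $n_s^N$ is the integral of a bounded drift plus a martingale of variance $O(T/N)$. The drift is the right-hand side of (\ref{rate}), up to an error $O(s/N)$ due to edges within a cluster. The processes $(n_s^N)_{s\ge1}$ are thus tight in the product topology, with continuous limit points.

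By the last expression in (\ref{f}), $f^N(s)$ depends on finitely many coordinates. Only the tail $\lambda^N_{>k}=\sum_{s>k}\nu_s^N\le\mu_k^N$ of $\lambda^N$ needs attention. As $f^N\le N^\alpha$, mergers of two distinct clusters larger than $k$ occur at a rate of at least $N\lambda^N_{>k}\mu_k^N-N^\alpha$. There can be at most $N/k$ such mergers in the whole process. Therefore
\begin{equation}
\mathbb E\int_0^T(\lambda^N_{>k})^2\,dt\le\frac1k+TN^{\alpha-1}.
\end{equation}
The tail is thus negligible as $N\to\infty$ and then $k\to\infty$, and every limit point solves (\ref{rate}). This proves existence. By uniqueness, $n_s^N\to n_s$ in probability, uniformly on $[0,T]$.

It remains to identify $m(t)$ with the largest cluster. Its size is at most $\max\{k,N\mu_k^N\}$ for every $k$, which gives the upper bound. For the lower bound, fix $t_c<t_1<t$ and a large $k$. With probability tending to one, $\mu_k^N(t_1)\ge m(t_1)-o(1)$. Starting at $t_1$, we run stages $j=0,1,\dots$ of duration $k_j^{-\alpha/2}$, where $k_j=2^jk$, for as long as $k_j\le m_0N/8$.

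Suppose that $\mu^N_{k_j}\ge m_0/2$ when stage $j$ begins. During the stage, a cluster of size in $(k_j,2k_j]$ sends edges at a rate of at least $m_0k_j^\alpha/2$. Each edge hits another cluster larger than $k_j$ with probability at least $m_0/4$. A node counted in $\mu^N_{k_j}$ at the start therefore fails to be counted in $\mu^N_{k_{j+1}}$ at the end with probability at most $q_j=\exp(-m_0^2k_j^{\alpha/2}/8)$. By Markov's inequality, the fraction lost is at most $\sqrt{q_j}$, except with probability $\sqrt{q_j}$.

Both $\sum_j\sqrt{q_j}$ and the total duration tend to zero as $k\to\infty$, so the induction continues to the last stage. At that point, all but an arbitrarily small fraction of the nodes counted at $t_1$ lie in clusters larger than $m_0N/8$. There are at most $8/m_0$ such clusters, and any two merge at a rate of at least $cN^\alpha$. They become one cluster in a time $o(1)$. Letting $t_1\uparrow t$ completes the proof of (i).

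\section{Hybrid percolation transition}

\subsection{Large clusters below the threshold}

Equations (\ref{orders}) and (\ref{fbounds}) give $W\le C\delta^{-2}$. Since $1/(2\alpha)>1/2$,
\begin{equation}
\int_0^t\frac{W}{\Lambda}\,dt'=o(\delta^{-1/2})=o(\Lambda)\qquad(t\uparrow t_c).
\label{crude}
\end{equation}
Fix $\zeta>0$ and consider the characteristic through $z=\zeta/\chi(t)$ at time $t$. On it, $\Psi\equiv\chi(t)\psi\le\zeta^2/2$. At an earlier time $t'$, Eq.~(\ref{zint}) gives $z(t')\le C_\zeta/[\Lambda(t)\Lambda(t')]$. It follows from (\ref{Delta}) and (\ref{crude}) that $\Lambda(t)\int_0^t\Lambda\Delta\,dt'\to0$. We multiply the identity in (\ref{zint}) by $\Lambda(t)$ and use (\ref{U0}) and (\ref{Blimit}) to obtain
\begin{equation}
\zeta=\sqrt{2\Psi}+\Psi/m_0+o(1).
\end{equation}
Thus $\Psi$ converges for each $\zeta$. As $\Psi$ is convex in $\zeta$, its derivative converges as well:
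\begin{equation}
\av{1-e^{-\zeta s/\chi}}\to m_0\big[1-(1+2\zeta/m_0)^{-1/2}\big].
\label{profile}
\end{equation}

Recall that $S\simeq\chi/m_0$. Equation (\ref{profile}) says that, for the cluster of a random node, $s/S$ converges in law to a variable that equals $G^2$ with probability $m_0$ and zero otherwise. Because $\av{s/S}\le1$ and $\alpha<1$, the moment of order $\alpha$ also converges, so $a\simeq m_0c_\alpha S^\alpha$. Hence
\[
\frac{d}{dt}\chi^{-\alpha}=-2\alpha\rho\chi^{-\alpha}\to-2\alpha c_\alpha m_0^{2-\alpha}.
\]
Integrating up to $t_c$ proves (ii). Equivalently,
\begin{equation}
S^\alpha\simeq\kappa/\delta,\qquad\kappa=(2\alpha c_\alpha m_0^2)^{-1}.
\label{kappa}
\end{equation}

\subsection{Bounds on medium-size clusters}

The power law at $t_c$ comes from sizes of order $1/\delta$. These are far below $S$ and are not resolved by (\ref{profile}), so we turn to (\ref{char2}). In this subsection, $\gamma=3/2-1/(2\alpha)$ if $\alpha>1/3$, and $\gamma$ is any fixed number in $(0,1)$ if $\alpha\le1/3$. In both cases, $0<\gamma<1$ and $b\equiv\gamma+1/(2\alpha)\ge3/2$. Constants may depend on $\gamma$. Put $I(t)=\int_0^t\Lambda W\,dt'$.

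Let $0\le t_1\le t<t_c$, and consider the characteristic through $(z,t)$ with $8/\chi(t)\le z\le\delta$. By (\ref{psilow}), $cz\le\psi\le z\le t_c$, and so $U_0\ge c\sqrt z$. The second equation in (\ref{char1}) shows that $1/U\le1/(\Lambda U_0)+B$ along the characteristic. By (\ref{Delta}) and $zV\le U$, the last expression in (\ref{char2}) is at most $\Lambda W/U^2$ in absolute value. Integrating up to $t_1$, we obtain
\begin{equation}
\left|\,\frac{\Lambda V}{U^3}\Big|_{t_1}-\frac{1-U_0}{U_0^3}\right|
\le\frac Cz\int_0^t\frac W\Lambda\,dt'+C\,I(t_1).
\label{key}
\end{equation}
The first term on the right is at most $Cz^{-3/2}$ by (\ref{crude}). Since $V/U^2$ decreases along the characteristic and $U\le1$, the value $V(z,t)$ is at most that of $V/U^3$ at $t_1$. Therefore
\begin{equation}
V(z,t)\le\frac{C}{\Lambda(t_1)}\big[z^{-3/2}+I(t_1)\big]\qquad(0<z\le\delta,\ t_1\le t).
\label{Vbound}
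\end{equation}
In the remaining range $z<8/\chi(t)$, this bound follows directly from $V\le\chi$.

We now close the estimate for $I$. The inequality $\min\{1,y^{-2}\}\le C\int_0^1\xi e^{-\xi y}d\xi$, together with (\ref{fbounds}), gives
\[
W(t)\le\frac C\delta\int_0^1\xi\,V(\xi\delta,t)\,d\xi .
\]
Let $L>1$ and $\delta\le t_c/L$, and insert (\ref{Vbound}) with $t_1=t_c-L\delta$. By (\ref{orders}),
\begin{equation}
\dot I\le C\,L^{1/(2\alpha)}\,\delta^{-1}\big[\delta^{-3/2}+I(t_c-L\delta)\big],
\end{equation}
where $C$ does not depend on $L$. Let $J(t)=\sup_{t'\le t}(t_c-t')^bI(t')$, which is finite for $t<t_c$. Integration gives $J\le C_L+CL^{-\gamma}J$. Taking $L$ large shows that $J$ is bounded, that is,
\begin{equation}
I(t)\le C\delta^{-b}.
\label{Ibound}
\end{equation}

For $1/x\le\delta\le L/x$, Eqs.~(\ref{Vbound}) and (\ref{Ibound}) with $t_1=t$ give $\chi_x\le eV(1/x,t)\le C_Lx^\gamma$. By (\ref{riccati}), $1/\chi_x$ then decreases by at most $2(L+1)/x\ll x^{-\gamma}$ up to the time $t_c+L/x$. Bounded values of $x$ are covered by $\chi_x\le x$. Hence, for every $L\ge1$,
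\begin{equation}
\chi_x(t)\le C_Lx^\gamma\qquad(x\ge1,\ |t-t_c|\le L/x).
\label{window}
\end{equation}

We also need a cutoff above $t_c$. Let $\epsilon>0$ be small. For $t_c\le t\le t_c+\epsilon$, put
\[
h=\tfrac12m_0^2\big(t-t_c-\tfrac12\epsilon\big),\qquad
H=\sum_{s\le x}s^2n_se^{hs},\qquad H_1=\sum_{s\le x}s^3n_se^{hs}.
\]
For $g(s)=s^2e^{hs}\mathbf 1_{s\le x}$, the bracket in (\ref{weak}) is at most $e^{h(i+j)}[2ij+h_+(i^2j+ij^2)]\mathbf 1_{i,j\le x}$. Using $mf(s)\ge m_0^2s$, we obtain
\[
\dot H\le2H^2+\big(2h_+H-\tfrac12m_0^2\big)H_1 .
\]
Thus $\dot H\le2H^2$ as long as $H\le1/\epsilon$. Summation by parts in (\ref{window}) gives $H(t_c)\le C\epsilon^{-\gamma}$, uniformly in $x$. Since $\gamma<1$, $H$ stays below twice this bound throughout the interval. Letting $x\to\infty$, we find
\begin{equation}
\sum_ss^2n_s(t_c+\epsilon)\,e^{m_0^2\epsilon s/4}\le C\epsilon^{-\gamma}.
\label{cutoff}
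\end{equation}

\subsection{Cluster size distribution near the threshold}

Let $1/3<\alpha<1$, so that $\gamma=1-\beta$ and $b=3/2$. For real $\theta$ and large $x$, set $t=t_c+\theta/x$. Let $\pi^x_\theta$ be the measure that puts the weight $x^{\beta-1}s^2n_s(t)$ at each point $y=s/x$. By (\ref{window}), its mass on $(0,K]$ is bounded, uniformly in $x$ and in bounded $\theta$. We determine its limit by finding first an evolution equation in $\theta$ and then the boundary condition at $\theta\to-\infty$.

Let $g$ be twice continuously differentiable with compact support in $(0,K)$. We apply (\ref{weak}) to $g(s/x)$ and separate the terms with $j>Kx$. This gives
\begin{equation}
\frac{d}{d\theta}\int\frac{g(y)}{y^2}\,\pi_\theta^x(dy)
=-\mu_{Kx}(t)\int\frac{f(xy)}{x}\,\frac{g(y)}{y^2}\,\pi^x_\theta(dy)+R,
\label{scaled}
\end{equation}
where $R$ is $x^\beta$ times the part of the double sum with $j\le Kx$. Since $g(0)=0$, the bracket in that sum is at most $C_g\min\{1,i/x\}\,j/x$ in absolute value. Hence, for $|\theta|\le L$,
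\[
|R|\le C_g\,x^{\beta-1}\chi_{Kx}\sum_i\nu_i\min\{1,i/x\}\le C_{g,L}\sum_i\nu_i\min\{1,i/x\}.
\]
The last sum is at most one, and it tends to zero for each $\theta\ne0$. For $\theta>0$, it is at most $\chi/x$, and (\ref{cutoff}) applies. For $\theta<0$, it is at most $\chi_{Mx}/x+a/(Mx)\le o(1)+C/(M|\theta|)$ for every fixed $M$.

Next, $\mu_{Kx}(t)\to m_0$. For $\theta<0$ this is (\ref{gap}), and for $\theta>0$ it follows from $m\le\mu_{Kx}\le m+\chi/(Kx)$. Also, $f(xy)/x\to m_0F_\theta(y)$, where
\begin{equation}
F_\theta(y)=\begin{cases}
\mathbb E\min\{y,\ \kappa|G|^{2\alpha}/|\theta|\}&\text{for }\theta<0,\\
y&\text{for }\theta>0.
\end{cases}
\end{equation}
The first line follows from (\ref{profile}) and (\ref{kappa}), and the second from $0\le f(s)-ms\le\chi$. The convergence is locally uniform in $y$, because $f$ has Lipschitz constant one.

The right-hand side of (\ref{scaled}) is bounded for bounded $\theta$. By the Arzel\`a--Ascoli theorem and a diagonal argument, any sequence $x\to\infty$ has a subsequence along which $\pi^x_\theta$ converges vaguely on $(0,\infty)$ to a measure $\pi_\theta$, for all $\theta$. By dominated convergence, the limit satisfies the linear equation $\partial_\theta\pi_\theta=-m_0^2F_\theta\pi_\theta$ in integrated form. Therefore
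\begin{equation}
\pi_\theta(dy)=\exp\Big[-m_0^2\int_{-L}^\theta F_{\theta'}(y)\,d\theta'\Big]\,\pi_{-L}(dy)\qquad(\theta\ge-L).
\label{linear}
\end{equation}

To find $\pi_{-L}$ for large $L$, we apply (\ref{key}) with $t_1=t=t_c-L/x$ and $z=\zeta/x$, where $0<\zeta\le L$. The condition $z\ge8/\chi$ holds for large $x$. By (\ref{gap}), $U\to m_0$ and $\psi\simeq m_0z$, so $U_0^2\simeq2m_0z$. Using (\ref{crude}) and (\ref{Ibound}), we obtain
\[
x^{-3/2}\Lambda V=\Big(\frac{m_0}{2\zeta}\Big)^{3/2}+O(L^{-3/2})+o(1)\qquad(x\to\infty),
\]
where the implied constant is independent of $L$ and $\zeta$. The Laplace transform of $\pi^x_{-L}$ at $\zeta$ is $x^{\beta-1}V$, and $\Lambda\simeq\sqrt{m_0}\,(\kappa x/L)^{1/(2\alpha)}$ by (\ref{kappa}). The powers of $x$ cancel because $\beta+1/2=1/(2\alpha)$. Thus
\begin{equation}
\limsup_{x\to\infty}\left|\Big(\frac\kappa L\Big)^{1/(2\alpha)}\int e^{-\zeta y}\,\pi^x_{-L}(dy)-\frac{m_0}{(2\zeta)^{3/2}}\right|\le CL^{-3/2}.
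\end{equation}

Pointwise convergence of the Laplace transforms of positive measures implies vague convergence of the measures~\cite{feller}. We apply this fact as $L\to\infty$, choosing $x=x(L)$ in the subsequence to grow sufficiently fast. By monotonicity, it is enough to arrange convergence at rational $\zeta$. The result is
\begin{equation}
\Big(\frac\kappa L\Big)^{1/(2\alpha)}\pi_{-L}(dy)\to\frac{m_0}{\sqrt{2\pi}}\,y^{1/2}\,dy\qquad(L\to\infty).
\label{entrance}
\end{equation}

It remains to evaluate the exponent in (\ref{linear}). Put $Y=\kappa|G|^{2\alpha}$. When $Ly\ge Y$, we have $\int_0^L\min\{y,Y/\theta\}\,d\theta=Y[1+\ln(Ly/Y)]$. Moreover, $m_0^2\,\mathbb EY=1/(2\alpha)$ and $\mathbb E[|G|^{2\alpha}\ln G^2]=dc_\alpha/d\alpha$. Hence, locally uniformly in $y>0$,
\begin{equation}
m_0^2\int_{-L}^0F_\theta(y)\,d\theta=\frac1{2\alpha}\Big[1+\ln\frac{Ly}{\kappa}\Big]-\frac12\frac{d\ln c_\alpha}{d\alpha}+o(1)\qquad(L\to\infty).
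\label{exponent}
\end{equation}
When (\ref{entrance}) and (\ref{exponent}) are inserted into (\ref{linear}), the powers of $L/\kappa$ cancel. Using $d\ln c_\alpha/d\alpha=\ln2+\Gamma'(\alpha+\frac12)/\Gamma(\alpha+\frac12)$, we arrive at
\begin{equation}
\pi_\theta(dy)=A\,y^{-\beta}e^{-m_0^2\theta y}\,dy\qquad(\theta\ge0),
\label{pi}
\end{equation}
with $A$ as in (\ref{amp}). The limit does not depend on the subsequence, so the whole family converges.

Integrating $y^{-2}$ over $(y_1,y_2]$ gives (\ref{ns}). Further, $x^\beta\sum_{s>x}p_s(t_c)=\int_{y>1}y^{-1}\pi_0^x(dy)$. By (\ref{window}), the range $y>K$ contributes at most $CK^{-\beta}$ to this integral. The integral therefore tends to $A/\beta$, which completes the proof of (iii).

\subsection{Susceptibility and order parameter}

For $1/3<\alpha<1$, the quantity $x^{\beta-1}\chi(t_c+1/x)$ is the total mass of $\pi_1^x$. For $K\ge1$, the range $y\le1/K$ carries at most $CK^{-\gamma}$ by (\ref{window}), and the range $y>K$ carries at most $Ce^{-m_0^2K/4}$ by (\ref{cutoff}). The total mass thus converges to that of $\pi_1$, which is $A\Gamma(1-\beta)m_0^{2(\beta-1)}$. This proves (\ref{chiplus}).

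From (\ref{f}), for every $k$,
\[
0\le\rho-m\chi=\sum_{i,j}p_ip_j\min\{i,j^\alpha\}\le k+(\mu_k-m)\chi .
\]
We divide by $\chi$, let $t\downarrow t_c$, and then let $k\to\infty$. This gives $\rho\simeq m_0\chi$. By (\ref{mdot}), $\dot m\simeq m_0^2\chi$, and integration of (\ref{chiplus}) yields (\ref{mplus}).

For $\alpha\le1/3$, Eqs.~(\ref{mdot}) and (\ref{cutoff}) give $m_0e^{-2t}\le\dot m\le C_\gamma(t-t_c)^{-\gamma}$ just above $t_c$, for every $\gamma\in(0,1)$. Hence $m-m_0=(t-t_c)^{1+o(1)}$. This completes the proof of (iv).

\section{Conclusion}

We have shown that global information is needed neither for a discontinuous transition nor for an HPT in a cluster merging process. The three-node rule (\ref{rule}) produces a jump for every $0<\alpha<1$, and it has the exact exponents (\ref{exponents}) for $1/3<\alpha<1$. The interval $2<\tau\le5/2$ reported for the restricted ER model corresponds to $1/2\le\alpha<1$, and smaller $\alpha$ extends it to $2<\tau<3$. The relations $\sigma=1$ and $\beta+\gamma=1$ discussed in Refs.~\cite{rer,unified} hold here without any scaling assumption. In addition, the two sides of the transition are linked in this model by $\gamma'=1+2\beta$.

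The condition $\alpha<1$ cannot be relaxed. For $\alpha\ge1$, the edge is always accepted when $s_3\ge s_1$. By symmetry, a trial then succeeds with probability at least $1/2$, given the unordered triple of nodes. In the proof of Theorem~1 of Ref.~\cite{riordan}, the obligation to add an edge enters only through the lower bound on the merging probability in Lemma~4. Halving that bound changes only constants, so the giant cluster does not appear with a jump.

Several questions remain open. We have no closed form for $t_c$ or $m_0$. The power law (\ref{ns}) is established for windows of sizes of any fixed relative width, rather than for each individual $s$. Our results concern the limit $N\to\infty$, so they do not give finite-size exponents, and they do not determine the exponents of the restricted ER model itself.

\end{document}
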